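\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[width=5.8in,height=8.7in,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\st}{\mathsf{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\HKR}{\mathrm{HKR}}
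\newcommand{\EZ}{\mathrm{EZ}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ev}{\mathrm{ev}}

\title[The equivariant Chern character for arbitrary actions]{The equivariant Chern character in cyclic cohomology for arbitrary Lie group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosmeijer and Posthuma attach to an equivariant vector bundle two classes in the periodic cyclic cohomology of the smooth crossed product by a unimodular Lie group, and show that they coincide for proper actions. We prove that they coincide for all actions. We deduce this from a theorem about an arbitrary Lie group acting on an arbitrary manifold. At every closed elliptic conjugacy class, the localized periodic cyclic cohomology is computed by equivariant currents on the fixed point set, and twisting by a vector bundle becomes the cap product with its full equivariant Chern character. An example shows that these characters do not determine the twisting away from the elliptic classes.
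\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When a Lie group $G$ acts on a manifold $M$, noncommutative geometry replaces the orbit space by the crossed product $\A=G\ltimes C_c^\infty(M)$. One expects the periodic cyclic cohomology $HP^\bullet(\A)$ to be governed by the equivariant cohomology of fixed point sets. How much is known about this depends on the group.
\begin{itemize}
\item[(I)] For discrete groups, Connes \cite{Co2} maps $H^\bullet_G(M)$ to $HP^\bullet(\A)$ by an explicit formula. The contributions of the other conjugacy classes are described in \cite{Bu,GJ,BN,Cr,Po}.
\item[(II)] For compact groups, Brylinski \cite{Br} and Block--Getzler \cite{BG} describe the cyclic theory by equivariant differential forms.
\item[(III)] Non-compact groups are studied in \cite{BGJ}. Nistor \cite{Ni} reduces the case of a real algebraic group to a maximal compact subgroup, one conjugacy class at a time. Gastaldi \cite{Ga} has recently given a global reduction for almost connected groups, after a stabilization.
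\end{itemize}

An equivariant vector bundle $E$ with a connection $\nabla$ gives a way to test such a description. For discrete $G$, Gorokhovsky \cite{Go} builds a curved cycle from $(E,\nabla)$ and proves that its character is the image of $\Ch_G(E)$ under Connes' map. Kosmeijer and Posthuma \cite{KP} extend both constructions to a unimodular Lie group acting on an oriented manifold. They obtain a cocycle $\Ch_{\Omega_{E,\nabla}}$ and a map $c$ defined on Getzler's model \cite{Ge} of equivariant cohomology, and they prove
\begin{equation}\label{eq:KP}
[\Ch_{\Omega_{E,\nabla}}]=[c(\Ch_G(E,\nabla))]\in HP^{\dim M}(\A)
\end{equation}
when the action is proper. They leave open the case of non-proper actions, as well as the extension to conjugacy classes other than the unit. They also point out that $c$ forgets the polynomial dependence on the Lie algebra.

We address all three points. In Theorem \ref{thm:unit} we prove \eqref{eq:KP} for every action, together with its analogue for the higher traces introduced in \cite{KP}. Behind this lies a result that needs neither unimodularity nor an orientation. Let $s\in G$ be \emph{elliptic}, meaning that it lies in a compact subgroup, and assume that its conjugacy class is closed. Closedness is automatic if $s=e$, and also if $G$ is discrete, compact or real linear algebraic. Write $Z$ for the centralizer of $s$. Theorem \ref{thm:main} provides a commutative diagram
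\[
\xymatrix{
\cH_Z(M^s)\ar[rr]^{\Phi_s}_{\cong}\ar[d]_{\cap\,\Ch_s(E)}&&HP^\bullet(\A)_{(s)}\ar[d]^{T_E}\\
\cH_Z(M^s)\ar[rr]^{\Phi_s}_{\cong}&&HP^\bullet(\A)_{(s)}.}
\]
On the right is the cohomology of the cochains supported at the class of $s$, and $T_E$ is the operation of twisting by $E$. On the left is a module over $H_Z^\bullet(M^s)$ made of equivariant currents, and $\Ch_s(E)$ is the classical equivariant Chern character at $s$. The isomorphism $\Phi_s$ is induced by an explicit chain map. Formula \eqref{eq:KP} is what the diagram says about the fundamental class of $M$ when $s=e$. Our results are confined to closed elliptic classes, and \S\ref{sec:sharp} shows that ellipticity cannot be dropped.

The proof does not reduce to a proper action or to a compact subgroup. Instead we let cochains take values in Dupont's forms \cite{Du} on $EZ$, over which every equivariant bundle has an invariant connection. We then compare cocycles through the two corners of $\End(E\oplus\C)$, the usual linking algebra of Morita theory. The equivariant JLO formula that we use comes from \cite{BG,Go}. Angel \cite{An} combined the JLO formula with Dupont's forms for discrete groups acting on gerbes. Complexes whose differential has non-zero square are a basic tool in Voigt's equivariant cyclic theory \cite{Vo}, and distributions on the Lie algebra appear as coefficients for equivariant cohomology in \cite{KV}.

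\section{Twisting cyclic cocycles by a vector bundle}

\subsection{Preliminaries}
Let $G$ be a second countable Lie group with a left Haar measure, acting from the right on a manifold $M$ of dimension $n$. We write $g\cdot\omega=g^*\omega$ for the left action on forms, and $L_X=[d,\iota_X]$ for its derivative along $X\in\g$. For an equivariant complex vector bundle $F$ put $A_F=C_c^\infty(M,\End F)$ and $\A_F=C_c^\infty(G,A_F)$, with product
\[
(a*a')(g)=\int_Ga(h)\;h\cdot a'(h^{-1}g)\,dh.
\]
We think of $a$ as $\int a(g)U_g\,dg$, where $U_gfU_g^{-1}=g\cdot f$. The index $F$ is omitted for the trivial line bundle. Tensor products are completed inductive ones, and all linear maps are continuous.

By a \emph{paracyclic module} we mean a sequence of spaces $Q_k$ with face maps $d_i$ and automorphisms $\st$ such that $d_i\st=\st d_{i-1}$ for $i\geq1$ and $d_0\st=d_k$. No degeneracies are required. On $Q_k$ put $\lambda=(-1)^k\st$, $b=\sum_{i\le k}(-1)^id_i$ and $b'=\sum_{i<k}(-1)^id_i$. The spaces $C_k(Q)=Q_k\oplus Q_{k-1}$ carry the operators
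\[
b(x,x')=(bx+(1-\lambda)x',-b'x'),\qquad B(x,x')=\Big(0,\sum_{j=0}^k\lambda^jx\Big).
\]
They satisfy $b^2=B^2=0$ and $bB+Bb=1-T$, where $T=\st^{k+1}$ on $Q_k$; compare \cite{GJ,Lo}. When $Q_k$ is a tensor power of an algebra we write $(0,x')$ as $1\otimes x'$. For $Q_k=\A_F^{\otimes(k+1)}$ we have $T=1$, and $HP^\bullet(\A_F)$ is the cohomology of the $\Z/2$-graded complex $\bigoplus_kC_k(Q)'$ with differential $b+B$.

\begin{definition}
Let $s\in G$ have closed conjugacy class $\cO$. A cochain is \emph{supported at $\cO$} if, for some $N$, it annihilates all chains that vanish to order $N$ along the submanifolds $\{g_0\cdots g_k\in\cO\}$ of $G^{k+1}$. Such cochains form a subcomplex, whose cohomology we denote by $HP^\bullet(\A_F)_{(s)}$.
\end{definition}

For discrete groups this is the usual summand attached to $\cO$.

\subsection{The twisting operator}
Let $E$ be an equivariant vector bundle. Choose bundle maps $i\colon E\to M\times\C^r$ and $p\colon M\times\C^r\to E$ with $pi=1$. They need not be equivariant. Since $(h\cdot p)(h\cdot i)=1$ for all $h$, the formula
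\[
\theta_E(a)(g)=a(g)\;i\circ(g\cdot p)
\]
defines a homomorphism $\theta_E\colon\A\to M_r(\A)$. We set
\[
T_E\phi=\theta_E^*(\phi\#\Tr),
\]
where $\phi\#\Tr$ is the composite of $\phi$ with the generalized trace map. This operator acts on $HP^\bullet(\A)$ and on each $HP^\bullet(\A)_{(s)}$. It is the cyclic counterpart of tensoring modules with $E$.

For $F=E\oplus\C$ there are two equivariant homomorphisms $j_E,j_0\colon A\to A_F$, given by $j_E(f)=f1_E\oplus0$ and $j_0(f)=0\oplus f$. We use the same names for the maps that they induce.

\begin{lemma}\label{lem:corner}
For every $\phi\in HP^\bullet(\A_F)_{(s)}$ we have $j_E^*\phi=T_E(j_0^*\phi)$ in $HP^\bullet(\A)_{(s)}$.
\end{lemma}

\begin{proof}
We embed $E$ in $F^{\oplus(r+1)}$ in two ways. Let $i_0$ be the inclusion into the first copy of $F$. Let $i_1$ be $i$, followed by the inclusion of the trivial summands of the other $r$ copies. Let $p_0,p_1$ be the corresponding left inverses, so that $p_0i_1=0$ and $p_1i_0=0$. Then
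\[
i(\vartheta)=\cos\vartheta\,i_0+\sin\vartheta\,i_1,\qquad p(\vartheta)=\cos\vartheta\,p_0+\sin\vartheta\,p_1
\]
satisfy $p(\vartheta)i(\vartheta)=1$. Hence $a(g)\mapsto a(g)\,i(\vartheta)\circ(g\cdot p(\vartheta))$ is a smooth path of homomorphisms $\A\to M_{r+1}(\A_F)$. It joins $j_E\oplus0$ to $0\oplus M_r(j_0)\theta_E$. Pull back $\phi\#\Tr$ along this path and apply homotopy invariance \cite{Co1,Lo}. The homotopy operator is built from the homomorphisms, their $\vartheta$-derivatives, products and cyclic permutations. All of these preserve the condition of being supported at $\cO$.
\end{proof}

The same rotation shows that $T_E$ does not depend on $i$ and $p$.

\subsection{The twisted cycles}\label{sec:cycles}
In this subsection $G$ is unimodular and preserves an orientation of $M$. Let $\nabla$ be any connection on $F$, with moment $\mu(X)=\nabla_{X_M}-L_X$. By \cite[\S1.3]{KP}, the crossed product
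\[
\Omega_F=C_c^\infty\big(G,\Sym\g^*\otimes\Omega_c(M,\End F)\big)
\]
is a curved differential graded algebra. Its derivation $D_\nabla$ is the graded commutator with $\nabla+\iota_X$, and its curvature is the multiplier
\[
\Theta_\nabla=\nabla^2+\mu(X)+\tfrac{d}{dt}\big|_{t=0}U_{e^{tX}}.
\]
An element $v\in(\Sym\g)^G$ is a constant coefficient differential operator $\mathsf D_v$ on $\g$. The functional
\[
[M]_v(x)=\int_M(\mathsf D_vx)(0),\qquad x\in\Sym\g^*\otimes\Omega_c(M),
\]
is $G$-invariant and vanishes on the image of $d+\iota_X$. Together with unimodularity this makes $\tau_v(\alpha)=[M]_v(\tr\alpha(e))$ a closed graded trace on $\Omega_F$. By \cite[Thm.~2.1]{Go}, the formula
\[
\Ch_{F,\nabla,v}(a_0,\dots,a_k)=\int_{\Delta^k}\tau_v\big(a_0e^{-t_0\Theta_\nabla}D_\nabla a_1e^{-t_1\Theta_\nabla}\cdots D_\nabla a_ke^{-t_k\Theta_\nabla}\big)\,dt
\]
defines a $(b+B)$-cocycle on $\A_F$. It is supported at $e$, because only finitely many factors $\Theta_\nabla$ contribute and each of them is a differential operator.

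For a bundle $E$, write $\Ch^v_{\Omega_{E,\nabla}}$ for the restriction of $\Ch_{E,\nabla,v}$ to the scalar subalgebra $\A\subset\A_E$. Write $\Ch^v_\Omega$ for the case $E=\C$, $\nabla=d$. For $v=1$ we drop the index and recover the cocycles in \eqref{eq:KP}.

\begin{proposition}\label{prop:twist}
In $HP^\bullet(\A)_{(e)}$ we have $[\Ch^v_{\Omega_{E,\nabla}}]=T_E[\Ch^v_\Omega]$.
\end{proposition}

\begin{proof}
Give $F=E\oplus\C$ the connection $\nabla\oplus d$. The derivation and the curvature are block diagonal. So $j_E$ and $j_0$ pull the cocycle on $\A_F$ back to $\Ch^v_{\Omega_{E,\nabla}}$ and $\Ch^v_\Omega$ respectively. Now apply Lemma \ref{lem:corner}.
\end{proof}

\section{Compatibility with the classical Chern character}

From now on $G$ and $M$ are arbitrary. We fix an elliptic element $s$ with closed conjugacy class $\cO$ and centralizer $Z$. The closure $S$ of $\langle s\rangle$ is a compact central subgroup of $Z$, and $M^s$ is a closed submanifold on which $S$ acts trivially. Let $e_a$ be a basis of the Lie algebra $\z$ of $Z$, with dual coordinates $X^a$. Put $\nu(z)=|\det(\Ad_z|_\z)|$. Integrals over $Z$ are taken with respect to a left Haar measure.

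\subsection{Equivariant currents}
Let $\Omega(EZ)$ be Dupont's algebra \cite{Du}. Its elements are families of forms on the manifolds $Z^{q+1}\times\Delta^q$, $q\geq0$, which are compatible with the face maps. We use coordinates $(z_0,\dots,z_q;u_0,\dots,u_q)$, and $z\in Z$ acts from the right by $z_i\mapsto z^{-1}z_i$. The algebra $\Omega(EZ\times M^s)$ is defined in the same way.

Put $W=\Omega(EZ)^S$. It is stable under $Z$, under $d$ and under the contractions $\iota_a$ with the $e_a$. We need two properties of $W$.
\begin{itemize}
\item[(W1)] There is an operator $h$ of degree $-1$ on $W$ with $dh+hd=1-\ev$, where $\ev\colon W\to\C$ is evaluation at the vertex $e$. To obtain it, integrate along the cone
\[
(z_0,\dots,z_q;u)\mapsto(e,z_0,\dots,z_q;1-t,tu),\qquad0\le t\le1,
\]
and average over $S$.
\item[(W2)] There is $\chi_W\in W^0$ with $\int_Zz\cdot\chi_W\,dz=1$. Take $\chi_W=\sum u_i\chi(z_i)$, where $\chi\in C_c^\infty(Z)$ is $S$-invariant and $\int\chi(z^{-1})dz=1$. Over a compact subset of $Z^{q+1}\times\Delta^q$, the function $z\cdot\chi_W$ vanishes for $z$ outside a compact set.
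\end{itemize}

For a smooth $Z$-module $K$, let $K[[X]]$ be the space of formal power series on $\z$ with coefficients in $K$, with the action $(z\cdot x)(X)=z\cdot x(\Ad_z^{-1}X)$. Define $(Lx)(X)=L_X(x(X))$. Since $[X,X]=0$, we have $L=\sum X^aL_a$, where $L_a$ is the action of $e_a$ on $K[[X]]$. In particular $L$ commutes with all equivariant $\C[[X]]$-linear maps.

\begin{definition}
A \emph{curved complex} is a graded smooth $Z$-module $K=\bigoplus_{k\ge0}K_k$ with an equivariant $\C[[X]]$-linear operator $\partial=\partial_-+\partial_+$ on $\bigoplus_kK_k[[X]]$. We require that $\partial_\pm$ has degree $\pm1$, that $\partial_-^2=0$, and that $\partial^2-L$ takes values in the image of $1-s$. A \emph{morphism} is an equivariant $\C[[X]]$-linear map of degree $0$ that commutes with $\partial$.
\end{definition}

The basic example is $Y=\Omega_c(M^s)$ with $\partial=\iota_X+d$.

Let $\Hom_Z(K,W)$ be the space of finite sums of maps $\phi\colon K_k[[X]]\to W^q$ that depend only on a finite jet at $X=0$ and satisfy
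\begin{equation}\label{eq:equiv}
\phi(z\cdot x)=\nu(z)\,z\cdot\phi(x).
\end{equation}
Such a map has parity $|\phi|=k+q$. We put
\[
d_W\phi=d\circ\phi+\sum_a\iota_a\circ\phi\circ X^a,\qquad\delta\phi=d_W\phi-(-1)^{|\phi|}\phi\circ\partial.
\]
Differentiating \eqref{eq:equiv} gives $\phi L_a=L_a\phi+\tr(\ad e_a)\phi$. On $K[[X]]$ we have $\sum L_aX^a=L+\tr(\ad X)$. The two traces cancel, and we find
\begin{equation}\label{eq:L}
\phi\circ L=\sum_aL_a\circ\phi\circ X^a=d_W^2\phi.
\end{equation}
Moreover $\phi\circ s=\phi$, because $\nu(s)=1$ and $S$ acts trivially on $W$. Therefore $\delta^2\phi=d_W^2\phi-\phi\circ\partial^2=0$. The maps with values in the constants form a subcomplex $\Hom_Z(K,\C)$.

\begin{definition}
$\cH_Z(M^s)$ is the cohomology of $\Hom_Z(Y,W)$.
\end{definition}

Any map $Y[[X]]\to\Omega(EZ)$ that satisfies \eqref{eq:equiv} takes values in $W$. So this space depends only on the $Z$-manifold $M^s$.

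The bundle $EZ\to BZ$ has a connection \cite{Du}. By Cartan's theorem \cite{GS}, whose proof needs a connection but not compactness, and by the simplicial de Rham theorem \cite{Du}, the Cartan complex
\[
\big((\Sym\z^*\otimes\Omega(EZ\times M^s))^Z,\ d+\iota_X\big)
\]
computes $H_Z^\bullet(M^s)=H^\bullet(EZ\times_ZM^s;\C)$. It acts on $\Hom_Z(Y,W)$ as follows. Extend $\xi\in\Hom_Z(Y,W)$ to forms on $EZ\times M^s$ with compact support along $M^s$ by
\[
\tilde\xi(w\wedge x)=(-1)^{|\xi||w|}w\wedge\xi(x),\qquad w\in\Omega(EZ),\ x\in Y[[X]],
\]
and by continuity on each $Z^{q+1}\times\Delta^q\times M^s$. The Leibniz rule gives
\begin{equation}\label{eq:tilde}
d_W\tilde\xi-(-1)^{|\xi|}\tilde\xi\circ(d+\iota_X)=\widetilde{\delta\xi}.
\end{equation}
Hence $(\xi\cap\omega)(x)=\tilde\xi(\omega\wedge x)$ makes $\cH_Z(M^s)$ a right $H^\bullet_Z(M^s)$-module.

Now let $F$ be an equivariant vector bundle, and choose an $S$-invariant connection $\nabla$ on $F|_{M^s}$. The pull-back of $F$ to $EZ\times M^s$ carries the $Z$-invariant connection
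\[
\tilde\nabla=\sum_iu_i\,(z_i\cdot\nabla),
\]
which is trivial along $EZ$ and depends only on the cosets $z_iS$. Put $D=\tilde\nabla+\iota_X$. Then
\[
\Theta:=D^2=R_X+L_X,
\]
where $R_X$ is the equivariant curvature, an $\End F$-valued form that commutes with $L_X$. In the formulas below, $s$ denotes the automorphism induced by $s$ on the fibres of $F|_{M^s}$. It commutes with $D$ and with $L_X$. The form
\[
\Ch_s(F)=\tr(e^{-R_X}s)
\]
represents the classical equivariant Chern character at $s$, normalized without powers of $2\pi i$. For $s=e$ we write $\Ch_G(F)$.

Every component of $R_X$ either has positive degree along $M^s$ or is linear in $X$. So a product of more than $n+N$ factors $R_X$ has vanishing $N$-jet, and $\xi\cap\Ch_s(F)$ is a finite sum.

\subsection{Chains near a conjugacy class}
Consider the $Z$-modules
\[
V_{F,k}=A_F^{\otimes(k+1)},\qquad P_{F,k}=V_{F,k}\otimes C_c^\infty(G^{k+1}),
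\]
where $Z$ acts diagonally, by left translation on $G^{k+1}$. We identify functions on $G^{k+1}$ with densities. Formulas are written on symbols $(a_0,\dots,a_k)[y_0,\dots,y_k]$, in which the bracket is a point mass to be integrated against a density. With $\gamma=se^X$, put
\begin{align*}
d_i(a_0,\dots,a_k)[y_0,\dots,y_k]&=(a_0,\dots,a_ia_{i+1},\dots,a_k)[y_0,\dots,\widehat{y_i},\dots,y_k]\quad(i<k),\\
\st(a_0,\dots,a_k)[y_0,\dots,y_k]&=(\gamma^{-1}\cdot a_k,a_0,\dots,a_{k-1})[\gamma^{-1}y_k,y_0,\dots,y_{k-1}],
\end{align*}
and $d_k=d_0\st$. After Taylor expansion in $X$, these operators make $P_F[[X]]$ a paracyclic module. The same formulas without the brackets make $V_F[[X]]$ one. In both cases $T=s^{-1}e^{-L}$.

Let $\td=L/(1-e^{-L})$ and $\partial=b+\td\,B$. Then
\[
\partial^2=\td\,(1-s^{-1}e^{-L})=L+(1-s^{-1})\,\td\,e^{-L}.
\]
So $C(P_F)$ and $C(V_F)$ are curved complexes. Integration over $G^{k+1}$ is a morphism $\epsilon\colon C(P_F)\to C(V_F)$.

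\begin{lemma}\label{lem:loc}
The cohomology of $\Hom_Z(C(P_F),\C)$ is $HP^\bullet(\A_F)_{(s)}$, naturally with respect to equivariant homomorphisms such as $j_0$ and $j_E$.
\end{lemma}

\begin{proof}
For the moment let $\gamma$ be a variable in $Z$, and define
\begin{equation}\label{eq:pi}
\pi\big((a_0,\dots,a_k)[y_0,\dots,y_k]\big)=\bigotimes_{i=0}^kU_{y_{i-1}}^{-1}a_iU_{y_i},\qquad y_{-1}=\gamma^{-1}y_k.
\end{equation}
This formula commutes with the $d_i$ and with $\st$. It is unchanged when $z\in Z$ acts on the $a_i$ and the $y_i$ and conjugates $\gamma$. On group variables it is the map
\[
Z\backslash(Z\times G^{k+1})\to G^{k+1},\qquad g_i=y_{i-1}^{-1}y_i,
\]
for which $g_0\cdots g_k=y_k^{-1}\gamma y_k$. This map takes the closed submanifold $\{\gamma=s\}$ diffeomorphically onto the closed submanifold $\{g_0\cdots g_k\in\cO\}$. It is a local diffeomorphism along $\{\gamma=s\}$, since ellipticity gives $\g=\z\oplus(1-\Ad_s)\g$. Push-forward of densities therefore identifies compactly supported jets of every order along the two submanifolds.

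The action of $Z$ on $Z\times G^{k+1}$ is free and proper. So functionals on densities on the quotient are the same as invariant functionals on densities upstairs. Write the latter densities as $f(\gamma,y)\,d\gamma\,dy$, with left Haar measures. Conjugation by $z$ scales $d\gamma$ by $\nu(z)$, so invariance becomes condition \eqref{eq:equiv}.

Thus $\phi\mapsto\phi\circ\pi$, evaluated on densities concentrated near $\gamma=s$, identifies the cochains supported at $\cO$ with $\Hom_Z(C(P_F),\C)$. It intertwines the operators $b$ and $B$ on the two sides. Finally, a scalar-valued map annihilates the image of $L$ by \eqref{eq:L}. On such maps the factor $\td$ has no effect, and $\delta$ is the transpose of $\pm(b+B)$.
\end{proof}

\subsection{Two averaging arguments}
The first argument uses (W1) and the freeness of $P_F$. The second uses (W2).

\begin{lemma}\label{lem:free}
For $K=C(P_F)$, the inclusion $\Hom_Z(K,\C)\subset\Hom_Z(K,W)$ is a homotopy equivalence.
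\end{lemma}

\begin{proof}
Choose a cut-off function $\chi\in C^\infty(G)$ for the proper action of $Z$ on $G$, so that $\int_Z\chi(z^{-1}y)\,dz=1$. Let it act on $P_{F,k}$ by multiplication in the variable $y_0$. For a map $\phi$ that need not be equivariant, put
\[
\overline\phi(x)=\int_Z\nu(z)\,z\cdot\phi\big(\chi\,(z^{-1}\cdot x)\big)\,dz.
\]
The integrand has compact support. The map $\overline\phi$ satisfies \eqref{eq:equiv}, and $\overline\phi=\phi$ if $\phi$ already does. Define $H\phi=\overline{h\circ\phi}$. By (W1),
\[
d\circ H\phi+H(d\circ\phi)=\phi-\overline{\ev\circ\phi}.
\]
The operator $H$ lowers the degree in $W$, and the remaining terms of $\delta$ do not raise it. Hence the chain map $1-[\delta,H]$ lowers the degree in $W$ modulo scalar-valued maps. It is the identity on scalar-valued maps. Its powers therefore stabilize on each element, and
\[
\mathsf r=\lim_{j\to\infty}(1-[\delta,H])^j
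\]
is a chain retraction onto $\Hom_Z(K,\C)$. It is homotopic to the identity through the locally finite sum $\sum_jH(1-[\delta,H])^j$.
\end{proof}

\begin{lemma}\label{lem:inj}
Let $f\colon K\to K'$ be a morphism of curved complexes. Suppose that at $X=0$ it is a homotopy equivalence for the differentials $\partial_-$, not necessarily an equivariant one. Then $f^*\colon\Hom_Z(K',W)\to\Hom_Z(K,W)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The mapping cone $K''$ of $f$ is a curved complex, and $(K'',\partial_-|_{X=0})$ has a contraction $\kappa$ of degree $+1$. We show that $\Hom_Z(K'',W)$ is acyclic.

Filter this complex by the order of the jet on which a map depends. The filtration is exhaustive and bounded below, so it suffices to treat the graded pieces. On these, $\delta\phi=d\circ\phi-(-1)^{|\phi|}\phi\circ\partial|_{X=0}$. Extend $\kappa$ linearly over $\C[[X]]$ and put
\[
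(H\phi)(x)=(-1)^{|\phi|}\int_Z(z\cdot\chi_W)\;\phi(z\kappa z^{-1}x)\,dz.
\]
By (W2) this is well defined, and it satisfies \eqref{eq:equiv} by left invariance of $dz$. Each $z\kappa z^{-1}$ is again a contraction. So the graded commutator of $H$ with the $\partial_-$-term of $\delta$ is the identity. Now $H$ lowers the degree $k$ of the source of $\phi$, and the other terms of $\delta$ do not raise it. Thus $[\delta,H]$ is the identity plus a locally nilpotent operator. A complex with a null-homotopic automorphism is acyclic.
\end{proof}

\subsection{The JLO map}
We restrict elements of $A_F$ to $M^s$ and pull them back to $EZ\times M^s$. Write $Da=[D,a]$. For an $\End F$-valued form $\alpha'$ put $\Tr(\alpha'e^{-L_X})=\tr(\alpha's)$. Since $e^{-t\Theta}=e^{-tR_X}e^{-tL_X}$, we may define
\[
\langle\alpha_0,\dots,\alpha_k\rangle=\int_{\Delta^k}\Tr\big(\alpha_0e^{-t_0\Theta}\cdots\alpha_ke^{-t_k\Theta}\big)\,dt
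\]
for $\End F$-valued forms $\alpha_i$, as a power series in $X$. Following \cite{BG}, we set
\[
\ch_F(a_0,\dots,a_k)=\langle a_0,Da_1,\dots,Da_k\rangle,
\]
where $a_0$ may be the adjoined unit. This is an equivariant $\C[[X]]$-linear map from $C(V_F)[[X]]$ to $S$-invariant forms on $EZ\times M^s$ with compact support along $M^s$. It vanishes for $k>n$.

\begin{proposition}\label{prop:jlo}
We have $(d+\iota_X)\circ\ch_F=\ch_F\circ\partial$.
\end{proposition}

\begin{proof}
Let $\alpha=\alpha'e^{-(1-r)L_X}$ and $\beta=\beta'e^{-rL_X}$, and write $\gamma^{-1}\cdot\beta=s^{-1}e^{-L_X}\beta e^{L_X}s$. Cyclicity of the matrix trace gives
\begin{equation}\label{eq:cyc}
\Tr\big((\gamma^{-1}\cdot\beta)\,\alpha\big)=(-1)^{|\alpha||\beta|}e^{-rL_X}\Tr(\alpha\beta).
\end{equation}
Since $D$ commutes with $\Theta$, $L_X$ and $s$, we have
\begin{multline*}
(d+\iota_X)\ch_F(a_0,\dots,a_k)=\langle Da_0,\dots,Da_k\rangle\\
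+\sum_{i=1}^k(-1)^{i-1}\langle a_0,Da_1,\dots,[\Theta,a_i],\dots,Da_k\rangle.
\end{multline*}
In the sum, use
\[
\int_0^re^{-t\Theta}[\Theta,a]e^{-(r-t)\Theta}dt=ae^{-r\Theta}-e^{-r\Theta}a
\]
and the Leibniz rule. This gives $\sum_{i<k}(-1)^i\ch_F(d_i(a_0,\dots,a_k))$, together with one term in which $a_k$ stands at the far right. By \eqref{eq:cyc} with $r=0$, that term equals $(-1)^k\ch_F(d_k(a_0,\dots,a_k))$. So the sum is $\ch_F(b(a_0,\dots,a_k))$.

Next consider $\ch_F(1\otimes\lambda^j(a_0,\dots,a_k))$ for $0\le j\le k$. Apply \eqref{eq:cyc}, taking for $\gamma^{-1}\cdot\beta$ everything to the left of $Da_0$. The sign $(-1)^{j(k+1-j)}$ cancels the sign $(-1)^{jk}$ of $\lambda^j$. What remains is the integral of
\[
e^{-rL_X}\Tr\big(Da_0e^{-t_0\Theta}\cdots Da_ke^{-t_k\Theta}\big)
\]
over $t\in\Delta^k$ and $t_{k-j+1}+\dots+t_k\le r\le t_{k-j}+\dots+t_k$. As $j$ varies, these intervals partition $[0,1]$. Hence
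\[
\ch_F(B(a_0,\dots,a_k))=\int_0^1e^{-rL}dr\,\langle Da_0,\dots,Da_k\rangle=\td^{-1}\langle Da_0,\dots,Da_k\rangle.
\]
Since $\ch_F$ commutes with $L$, the identity follows. If $a_0$ is the adjoined unit, then $Da_0$ and the $B$-term both vanish, and the same computation applies.
\end{proof}

For the trivial line bundle with $\nabla=d$ we have $R_X=0$. We then obtain a morphism of curved complexes $\HKR\colon C(V)\to Y$, namely
\[
\HKR(a_0,\dots,a_k)=\int_{\Delta^k}a_0\,(e^{-\sigma_1X}\cdot da_1)\cdots(e^{-\sigma_kX}\cdot da_k)\big|_{M^s}\,dt,
\]
where $\sigma_i=t_0+\dots+t_{i-1}$. This is the equivariant Hochschild--Kostant--Rosenberg map of \cite{BG}. The following fact is proved in the appendix.

\begin{proposition}\label{prop:he}
At $X=0$, the maps $\epsilon\colon C(P)\to C(V)$ and $\HKR\colon C(V)\to Y$ are homotopy equivalences for the differentials $\partial_-$.
\end{proposition}

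\subsection{The main theorem}
Using Lemmas \ref{lem:loc} and \ref{lem:free}, we define
\[
\Phi_s\colon\cH_Z(M^s)\to HP^\bullet(\A)_{(s)},\qquad\Phi_s[\xi]=[\mathsf r(\xi\circ\HKR\circ\epsilon)].
\]
Equivalently, $\Phi_s[\xi]$ is the class of any scalar-valued cocycle that is cohomologous to $\xi\circ\HKR\circ\epsilon$ in $\Hom_Z(C(P),W)$. In particular it does not depend on the choices made in constructing $\mathsf r$.

\begin{theorem}\label{thm:main}
Let a Lie group $G$ act on a manifold $M$. Let $s\in G$ be an elliptic element with closed conjugacy class and centralizer $Z$.
\begin{itemize}
\item[(i)] The map $\Phi_s\colon\cH_Z(M^s)\to HP^\bullet(\A)_{(s)}$ is an isomorphism.
\item[(ii)] For every equivariant vector bundle $E$ and every $\xi\in\cH_Z(M^s)$,
\[
T_E\,\Phi_s(\xi)=\Phi_s\big(\xi\cap\Ch_s(E)\big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:he} and Lemma \ref{lem:inj}, composition with $\HKR\circ\epsilon$ is a quasi-isomorphism $\Hom_Z(Y,W)\to\Hom_Z(C(P),W)$. Together with Lemmas \ref{lem:loc} and \ref{lem:free} this proves (i).

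For (ii), represent $\xi$ by a cocycle, and give $F=E\oplus\C$ the connection $\nabla\oplus d$ over $M^s$. Then $D$ and $\Theta$ are block diagonal. Scalar forms commute with $R_X$, and $R_X$ commutes with $L_X$. It follows that
\begin{equation}\label{eq:corners}
\ch_F\circ j_0=\HKR,\qquad\ch_F\circ j_E=\Ch_s(E)\wedge\HKR.
\end{equation}
The composite $\tilde\xi\circ\ch_F\circ\epsilon$ involves only $k\le n$ and boundedly many factors $R_X$. So it belongs to $\Hom_Z(C(P_F),W)$. It is a cocycle by \eqref{eq:tilde} and Proposition \ref{prop:jlo}. By Lemma \ref{lem:free} it is cohomologous to a scalar-valued cocycle $\phi$, which defines a class in $HP^\bullet(\A_F)_{(s)}$.

Pull this relation back along $j_0$ and $j_E$. By \eqref{eq:corners}, the cocycle $j_0^*\phi$ is cohomologous to $\xi\circ\HKR\circ\epsilon$, and $j_E^*\phi$ is cohomologous to $(\xi\cap\Ch_s(E))\circ\HKR\circ\epsilon$. Thus
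\[
[j_0^*\phi]=\Phi_s(\xi),\qquad[j_E^*\phi]=\Phi_s(\xi\cap\Ch_s(E)),
\]
and Lemma \ref{lem:corner} completes the proof.
\end{proof}

\subsection{The unit element}
We return to the setting of \S\ref{sec:cycles} and take $s=e$, so that $Z=G$ and $\nu=1$. Each $[M]_v$ is a scalar-valued cocycle in $\Hom_G(Y,W)$. We write $[M]$ for $[M]_1$.

\begin{lemma}\label{lem:fund}
The cocycle $\Ch^v_\Omega$ represents $\Phi_e([M]_v)$.
\end{lemma}

\begin{proof}
For the trivial line bundle, the multipliers $U_y$ commute with the derivation and with the curvature $\Theta_d$, and $e^{-t\Theta_d}=U_{e^{-tX}}$. Evaluate $\Ch_\Omega^v$ on the chain \eqref{eq:pi}. The argument of $\tau_v$ is the conjugate by $U_{y_{-1}}$ of
\[
a_0e^{-t_0\Theta_d}da_1\cdots da_ke^{-t_k\Theta_d}U_\gamma=a_0\,(e^{-\sigma_1X}\cdot da_1)\cdots(e^{-\sigma_kX}\cdot da_k)\,U_{e^{-X}\gamma}.
\]
The trace $\tau_v$ is invariant under conjugation and evaluates at the unit. So it picks out the value of the density at $\gamma=e^X$. Hence $\Ch^v_\Omega\circ\pi=[M]_v\circ\HKR\circ\epsilon$, which is already scalar-valued.
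\end{proof}

It remains to locate the map $c$ of \cite[\S2.3]{KP}. It depends only on the value of a Getzler cochain at $X=0$. In homogeneous coordinates, that value is a family of smooth equivariant maps $\omega^0\colon G^{q+1}\to\Omega(M)$. We evaluate $c$ on alternating cochains, which are cyclically normalized in the sense of \cite{KP}.

A cocycle $\omega$ in our Cartan complex gives such a cochain $\omega^0$ in four steps: set $X=0$, discard the forms of positive degree along $G^{q+1}$, integrate over $\Delta^q$, and antisymmetrize. For $\omega=\Ch_G(E)$ the result is the family of Chern--Simons forms
\begin{equation}\label{eq:cs}
\omega^0(y_0,\dots,y_q)=\int_{\Delta^q}\tr\exp\Big(-\Big(\sum_iu_i\,y_i\cdot\nabla\Big)^2\Big),
\end{equation}
where the curvature is taken on $\Delta^q\times M$. These forms are already alternating. They are the value at $X=0$ of Getzler's cocycle $\Ch_G(E,\nabla)$; see \cite[\S2.5]{KP}.

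We follow the Koszul sign rule throughout, and normalize $c$ so that $c(1)=\Ch_\Omega$. In \cite{KP} the sign $(-1)^j$ of the degree $2j$ part of \eqref{eq:cs} is carried by the pairing instead.

\begin{proposition}\label{prop:c}
The cocycle $c(\omega^0)$ represents $\Phi_e([M]\cap\omega)$.
\end{proposition}

\begin{proof}
Let $\Lambda^\bullet$ be the complex of alternating smooth functions on $G^{\bullet+1}$. Let $\Lambda_\bullet$ be the complex of alternating compactly supported measures, with boundary $\partial_\Lambda$ and augmentation $\epsilon$. The last three steps in the definition of $\omega^0$ give an equivariant chain map $I\colon W\to\Lambda^\bullet$, which is the identity on constants.

Write $\Hom^0$ for the maps that depend only on the value at $X=0$. On these, $\delta$ does not involve the $\iota_a$, so $\Hom^0_G(K,\Lambda^\bullet)$ is a complex. The proof of Lemma \ref{lem:free} applies to $\Hom_G^0(C(P),W)$. It also applies to $\Hom^0_G(C(P),\Lambda^\bullet)$, with $h$ given by inserting $e$ as first argument. So $\Hom_G^0(C(P),\C)$ is quasi-isomorphic to both complexes, compatibly with $I$.

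Put $\alpha=I\circ([M]\cap\omega)$. It is the invariant functional on $Y\otimes\Lambda_\bullet$ given by $\int_M\omega^0\wedge(\,\cdot\,)$. It suffices to show that $c(\omega^0)\circ\pi$ and $\alpha\circ\HKR\circ\epsilon$ are cohomologous in $\Hom^0_G(C(P),\Lambda^\bullet)$.

By definition, $c(\omega^0)$ is the pairing of $\omega^0$ with the value at $X=0$ of $\Psi_3\circ\EZ^{\rm pert}\circ\Psi_1$; see \cite[\S\S2.1--2.3]{KP}. Only the locus $g_0\cdots g_k=e$ is involved. There, $\Psi_1$ is the change of variables \eqref{eq:pi} with $y_k=e$, and $\Psi_3$ is the ordinary $\HKR$ map. The cylindrical space of \cite{KP}, restricted to this locus, maps to the $G$-coinvariants of the bicyclic module
\[
\mathcal B_{p,q}=\{\text{compactly supported measures on $G^{q+1}$ with values in $(A^+)^{\otimes(p+1)}$}\},
\]
and the pairing factors through this map. The complex $C(P)|_{X=0}$ maps to the normalized diagonal complex of $\mathcal B$, by the inclusion on the first summand and the extra degeneracy on the second.

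The map $\EZ^{\rm pert}=\sum_m\EZ\,(Bh_{\EZ})^m$ is built from the Alexander--Whitney map $\EZ$ and the natural Eilenberg--Zilber homotopy $h_{\EZ}$. It is a chain map from the diagonal periodic complex to the total periodic complex, with differential $b^h+B^h+b^v+B^v$, and it is natural in the bicyclic module \cite{KR}. So it is defined on $\mathcal B$ itself and commutes with $G$. Compose it with $\HKR$ in the first direction and with antisymmetrization in the second. This turns $b^h,B^h,b^v,B^v$ into $0,d,\partial_\Lambda,0$, the last because every term of $B^v$ has a repeated vertex. We obtain an equivariant chain map
\[
\psi\colon C(P)|_{X=0}\to\prod_qY\otimes\Lambda_q\qquad\text{with}\qquad c(\omega^0)\circ\pi=\alpha\circ\psi.
\]

Now apply naturality to the total mass map $\mathcal B_{p,q}\to(A^+)^{\otimes(p+1)}$. Its target is constant in $q$. On the normalized complexes of the target, $\EZ$ is the identity. Moreover $h_{\EZ}$ vanishes there, because a simplicial operator that raises the degree has degenerate values. Therefore
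\[
(1\otimes\epsilon)\circ\psi=\HKR\circ\epsilon.
\]

Finally, let $\star$ be the antisymmetrized join of chains, and define $J\colon\Lambda_\bullet\otimes\Lambda_\bullet\to\Lambda_\bullet$ by $J(w\otimes w')=(-1)^{|w|}w\star w'$. This map is equivariant, and
\[
(\partial_\Lambda J+J\partial_\Lambda)(w\otimes w')=\epsilon(w)w'-\epsilon(w')w.
\]
Regard elements of $\Hom^0_G(C(P),\Lambda^\bullet)$ as invariant functionals on $C(P)\otimes\Lambda_\bullet$ that are smooth in the second factor. Then $\alpha\circ(1\otimes J)\circ(\psi\otimes1)$ is such a functional. It has finitely many components, because $\alpha$ does and $\psi$ does not lower the degree. Up to sign, its coboundary is
\[
\alpha\circ\big((\HKR\circ\epsilon)\otimes1\big)-(\alpha\circ\psi)\otimes\epsilon,
\]
which is the required difference.
\end{proof}

\begin{theorem}\label{thm:unit}
Let a unimodular Lie group $G$ act on an oriented $n$-manifold $M$, preserving the orientation. Let $E$ be an equivariant vector bundle with any connection $\nabla$. Then for all $v\in(\Sym\g)^G$,
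\[
[\Ch^v_{\Omega_{E,\nabla}}]=\Phi_e\big([M]_v\cap\Ch_G(E)\big).
\]
In particular, whether or not the action is proper,
\[
[\Ch_{\Omega_{E,\nabla}}]=[c(\Ch_G(E,\nabla))].
\]
Both identities hold in $HP^n(\A)_{(e)}$, and hence in $HP^n(\A)$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:twist}, Lemma \ref{lem:fund} and Theorem \ref{thm:main}(ii) give
\[
[\Ch^v_{\Omega_{E,\nabla}}]=T_E[\Ch^v_\Omega]=T_E\Phi_e([M]_v)=\Phi_e([M]_v\cap\Ch_G(E)).
\]
For $v=1$, apply Proposition \ref{prop:c} and \eqref{eq:cs}.
\end{proof}

\section{Special cases and the range of the theorem}

\subsection{Discrete groups}
Here $\z=0$, and the elliptic elements are those of finite order. The complex $\Hom_Z(Y,W)$ is Dupont's complex with coefficients in the currents on $M^s$. So $\cH_Z(M^s)$ is the cohomology of $EZ\times_ZM^s$, twisted by the orientation of $M^s$ and shifted by its dimension on each component. Theorem \ref{thm:main}(i) is then the known description of the elliptic summands \cite{Co2,BN,Cr,Po}. Theorem \ref{thm:unit} becomes \cite[Thm.~3.1]{Go}.

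\subsection{Compact groups}
If $Z$ is compact, the proof of Lemma \ref{lem:free} applies to $K=Y$ with a constant cut-off function. Then $\cH_Z(M^s)$ is computed by $\Hom_Z(Y,\C)$, the dual of the compactly supported Cartan complex. For compact $G$, Theorem \ref{thm:main} is thus a dual version, with jets in place of germs, of the local description in \cite{BG}.

If moreover $M$ is a point and $s=e$, then $\cH_G(M)=(\Sym\g)^G$ is the space of invariant distributions supported at $0\in\g$. The operator $T_E$ multiplies these by the character $\tr_E(e^X)$. The class $c(\Ch_G(E))$ records only the value $\dim E$ of this character at $X=0$, whereas the classes $[\Ch^v_{\Omega_{E,\nabla}}]$ together record its entire Taylor series.

\subsection{Non-elliptic classes}\label{sec:sharp}
Part (i) of Theorem \ref{thm:main} fails without ellipticity. For $G=\Z$ acting on a point and $s$ a generator, $HP^\bullet(\A)_{(s)}$ vanishes \cite{Bu}, while $H^\bullet(\Z;\C)$ does not.

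One might still hope that the characters $\Ch_s(E)$ at the elliptic elements determine $T_E$ on all of $HP^\bullet(\A)$. A variant of an example of Burghelea \cite{Bu} shows that they do not.

\begin{proposition}
There are a countable torsion-free group $\Gamma$ and a one-dimensional representation $E$ such that $\Ch_\Gamma(E)=1$, while $T_E$ has the eigenvalue $-1$ on $HP^0(\C\Gamma)$.
\end{proposition}

\begin{proof}
By the Kan--Thurston theorem in the form of \cite{Ma}, there is a countable torsion-free group $\Pi$ with $H^\bullet(\Pi;\Z)=\Z[x]$ and $\deg x=2$. Let $\Gamma$ be the central extension of $\Pi$ by $\Z=\langle s\rangle$ with class $2x$. It is torsion-free. The extension splits modulo $2$, so there is a character $\varrho\colon\Gamma\to\{\pm1\}$ with $\varrho(s)=-1$. Let $E$ be the corresponding representation. Since $E\otimes E$ is trivial, $\Ch_\Gamma(E)=1$.

By \cite{Bu}, the direct summand $HP^0(\C\Gamma)_{(s)}$ is the direct limit of the spaces $H^{2j}(\Pi;\C)$ under multiplication by $2x$. So it is one-dimensional. The operator $T_E$ multiplies a cochain by $\varrho(g_0\cdots g_k)$, and hence acts on this summand by $-1$.
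\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:he}}

Throughout this appendix $X=0$. Recall that all homotopies are required to be continuous.

\subsection*{The map $\epsilon$}
Choose a properly supported $\chi\in C^\infty(M\times M)$ that equals $1$ on the diagonal, and $\rho\in C_c^\infty(G)$ with integral $1$. Define $\varsigma_i\colon P_k\to P_{k+1}$ by replacing the factor $a_i$ with $a_i(m)\chi(m,m')\in A\otimes A$, and inserting $\rho$ as the new $i$-th group variable. Define $\varsigma_i$ on $V_k$ in the same way, without $\rho$. Then
\[
d_j\varsigma_i=\varsigma_{i-1}d_j\quad(j<i),\qquad d_i\varsigma_i=1,\qquad d_j\varsigma_i=\varsigma_id_{j-1}\quad(j>i+1).
\]
Hence $(-1)^k\varsigma_k$ contracts $(P,b')$ and $(V,b')$. So the inclusions of $(P,b)$ in $C(P)$ and of $(V,b)$ in $C(V)$ are homotopy equivalences, and we may work with these subcomplexes.

Write $C_c^\infty(G)=\C\rho\oplus\mathcal I$, where $\mathcal I$ is the kernel of the integral. The map $\epsilon$ is split by the chain map $x\mapsto x\otimes\rho^{\otimes(k+1)}$. Its kernel is the sum of those summands of $P_k$ that contain at least one factor $\mathcal I$. Suppose that $x$ lies in a summand whose first factor $\mathcal I$ is in place $i$. Then $d_ix=0$ and $d_{i+1}\varsigma_ix=0$. The relations above now show that $x\mapsto(-1)^i\varsigma_ix$ contracts $\ker\epsilon$.

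\subsection*{The map $\HKR$}
We follow Connes' Koszul argument \cite{Co1}, as in \cite{BN,BG}, and keep track of continuity. We have $V_k=C_c^\infty(M^{k+1})$, and the last face sets $m_k=m_0s^{-1}$. The differential and the map
\[
\HKR(a_0,\dots,a_k)=\tfrac1{k!}\,a_0\,da_1\cdots da_k|_{M^s}
\]
are linear over the functions of $m_0$. By a partition of unity, it suffices to contract the cone of
\begin{equation}\label{eq:localHKR}
C_c^\infty(U\times M^\bullet)\to\Omega_c^\bullet(U\cap M^s)
\end{equation}
for $U$ in an open cover of $M$. Put $U'=Us^{-1}$. Since $S$ is compact, we may assume that either $U\cap U'=\emptyset$, or $U=U'$ is a coordinate ball on which $s$ acts orthogonally. Let $\Sigma=U\times U'$. We use two elementary facts.

(a) \emph{Let $v_1,\dots,v_l$ be some of the coordinates on an open set $\Sigma'$ of Euclidean space. Then the Koszul complex of $v_1,\dots,v_l$ on $C_c^\infty(\Sigma')$ is homotopy equivalent, by restriction, to $C_c^\infty(\Sigma'\cap\{v=0\})$.}

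A partition of unity reduces this to boxes, and tensor products reduce it to one variable. There it is Hadamard's lemma.

(b) \emph{Consider a non-negatively graded complex of $C^\infty(\Sigma)$-modules of the form $C_c^\infty(\Sigma\times N_k)$, with $N_k$ manifolds. If it has a contraction $\kappa$, then it has a $C^\infty(\Sigma)$-linear one.}

To see this, let $\chi$ now be a properly supported function on $\Sigma\times\Sigma$ that equals $1$ on the diagonal. For a linear map $\ell$ between such modules, put
\[
(\ell^\flat f)(x,\cdot)=\ell\big(\chi(x,\cdot)\otimes f(x,\cdot)\big)(x,\cdot),\qquad x\in\Sigma.
\]
Then $\ell^\flat$ is a module map. For module maps $\ell'$ we have $(\ell')^\flat=\ell'$ and $(\ell'\ell)^\flat=\ell'\ell^\flat$. If $\partial$ is the differential, the recursion $h_k=(\kappa(1-h_{k-1}\partial))^\flat$ therefore defines a contraction by module maps.

Now consider the bar complex $\mathrm{Bar}_k=C_c^\infty(U\times M^k\times U')$ with differential $b'$. It is a complex of $C^\infty(\Sigma)$-modules, and its restriction to the graph $\{(m,ms^{-1})\}\subset\Sigma$ is the left side of \eqref{eq:localHKR}. It is a resolution of $C_c^\infty(U\cap U')$ with contraction $f\mapsto\chi_U(m_0,m_1)f(m_1,m_2,\dots)$, where $\chi_U$ is properly supported on $U\times U$ and equals $1$ on the diagonal.

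If $U\cap U'=\emptyset$, then $\mathrm{Bar}$ is contractible by module maps, by (b). Module maps restrict to the graph, so the left side of \eqref{eq:localHKR} is contractible. The right side is zero.

If $U=U'$ is a ball, let $\mathrm{Kos}_k=C_c^\infty(\Sigma)\otimes\bigwedge^k(\mathbb R^n)^*$, with differential the contraction with $m-m'$. By (a) it is a split resolution of $C_c^\infty(U)$. Put $m_\sigma=m+\sigma(m'-m)$ and
\[
(\beta f)(m,m')=\int_{0\le\sigma_1\le\dots\le\sigma_k\le1}(d^{(1)}\cdots d^{(k)}f)(m,m_{\sigma_1},\dots,m_{\sigma_k},m')\,d\sigma,
\]
where $d^{(i)}$ is the differential in the $i$-th middle variable. By the fundamental theorem of calculus, $\beta\colon\mathrm{Bar}\to\mathrm{Kos}$ is a chain map. It is a module map and covers the identity of $C_c^\infty(U)$. So its cone is contractible, and by (b) it is contractible by module maps. Restricting to the graph, we obtain a homotopy equivalence
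\[
C_c^\infty(U\times M^\bullet)\to\big(\Omega_c^\bullet(U),\iota_{m-ms^{-1}}\big).
\]
The linear map $m\mapsto m-ms^{-1}$ vanishes on the fixed subspace and is invertible on its orthogonal complement. By (a), restriction of forms to $U\cap M^s$ is therefore a further homotopy equivalence. The composite of the two is \eqref{eq:localHKR}. \qed

\begin{thebibliography}{BGJ}

\bibitem[An]{An} E. Angel, \emph{Cyclic cocycles on twisted convolution algebras}, arXiv:1103.0578.

\bibitem[BG]{BG} J. Block and E. Getzler, \emph{Equivariant cyclic homology and equivariant differential forms}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 493--527.

\bibitem[BGJ]{BGJ} J. Block, E. Getzler and J. D. S. Jones, \emph{The cyclic homology of crossed product algebras II. Topological algebras}, J. Reine Angew. Math. 466 (1995), 19--25.

\bibitem[Br]{Br} J.-L. Brylinski, \emph{Cyclic homology and equivariant theories}, Ann. Inst. Fourier 37 (1987), no.~4, 15--28.

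\bibitem[BN]{BN} J.-L. Brylinski and V. Nistor, \emph{Cyclic cohomology of \'etale groupoids}, $K$-Theory 8 (1994), 341--365.

\bibitem[Bu]{Bu} D. Burghelea, \emph{The cyclic homology of the group rings}, Comment. Math. Helv. 60 (1985), 354--365.

\bibitem[Co1]{Co1} A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES 62 (1985), 41--144.

\bibitem[Co2]{Co2} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem[Cr]{Cr} M. Crainic, \emph{Cyclic cohomology of \'etale groupoids: the general case}, $K$-Theory 17 (1999), 319--362.

\bibitem[Du]{Du} J. L. Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology 15 (1976), 233--245.

\bibitem[Ga]{Ga} A. Gastaldi, \emph{Periodic cyclic homology of smooth crossed product algebras}, arXiv:2612.14944.

\bibitem[Ge]{Ge} E. Getzler, \emph{The equivariant Chern character for non-compact Lie groups}, Adv. Math. 109 (1994), 88--107.

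\bibitem[GJ]{GJ} E. Getzler and J. D. S. Jones, \emph{The cyclic homology of crossed product algebras}, J. Reine Angew. Math. 445 (1993), 161--174.

\bibitem[Go]{Go} A. Gorokhovsky, \emph{Characters of cycles, equivariant characteristic classes and Fredholm modules}, Comm. Math. Phys. 208 (1999), 1--23.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Supersymmetry and Equivariant de Rham Theory}, Springer, 1999.

\bibitem[KR]{KR} M. Khalkhali and B. Rangipour, \emph{On the generalized cyclic Eilenberg--Zilber theorem}, Canad. Math. Bull. 47 (2004), 38--48.

\bibitem[KP]{KP} B. Kosmeijer and H. Posthuma, \emph{A note on the equivariant Chern character in Noncommutative Geometry}, arXiv preprint, April 2023.

\bibitem[KV]{KV} S. Kumar and M. Vergne, \emph{Equivariant cohomology with generalized coefficients}, Ast\'erisque 215 (1993), 109--204.

\bibitem[Lo]{Lo} J.-L. Loday, \emph{Cyclic Homology}, 2nd ed., Springer, 1998.

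\bibitem[Ma]{Ma} C. R. F. Maunder, \emph{A short proof of a theorem of Kan and Thurston}, Bull. London Math. Soc. 13 (1981), 325--327.

\bibitem[Ni]{Ni} V. Nistor, \emph{Cyclic cohomology of crossed products by algebraic groups}, Invent. Math. 112 (1993), 615--638.

\bibitem[Po]{Po} R. Ponge, \emph{Cyclic homology and group actions}, arXiv:1706.08992.

\bibitem[Vo]{Vo} C. Voigt, \emph{Equivariant periodic cyclic homology}, J. Inst. Math. Jussieu 6 (2007), 689--763.

\end{thebibliography}

\end{document}
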